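\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\numberwithin{proposition}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\hat}{\widehat}
\newcommand{\cube}{\{-1,1\}}

\begin{document}

\title[Fourier growth of bounded low-degree functions]{The Fourier growth of bounded low-degree functions is linear in the degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest possible $\ell^1$ norm of the level-$\ell$ Fourier coefficients of a function $f:\cube^n\to[-1,1]$ of degree at most $d$. Up to a factor polynomial in $\ell$, it equals $\min(1,d/\sqrt n)\binom{n}{\ell}^{1/2}$. At each fixed level, the factor $d^\ell$ in the bound of Iyer, Rao, Reis, Rothvoss and Yehudayoff can thus be replaced by $d$, and this is optimal. Quantum query algorithms attain the same order. The upper bound comes from a Bohnenblust--Hille inequality that holds in every degree, and that controls each level of a function by the first level of its restrictions.
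\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is concerned with the Fourier coefficients of bounded functions of low degree on the hypercube. We ask how large the sum of their absolute values at a given level $\ell$ can be, and we find its exact order in the degree $d$ and the number of variables $n$.

Estimates on these sums are known as Fourier growth bounds. They are the main input in a general construction of pseudorandom generators \cite{CHHL,CHLT}, and in several separations between quantum and classical computation \cite{BS,RT,SSW}. Bounded low-degree functions are a natural class in this context, because the acceptance probability of a quantum algorithm making $T$ queries is a bounded function of degree at most $2T$ \cite{BBCMW}.

Iyer, Rao, Reis, Rothvoss and Yehudayoff \cite{IRRRY} proved that for $f:\cube^n\to[-1,1]$ of degree $d$, the sum in question is at most
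\begin{equation}
\label{e.irrry}
d^\ell\, e^{\binom{\ell+1}{2}}\, n^{\frac{\ell-1}{2}}.
\end{equation}
The power of $n$ cannot be lowered, which leaves the question of the dependence on $d$. For quantum algorithms with limited adaptivity, smaller powers of $n$ were obtained in \cite{GSTW}, again with a power of the number of queries that grows with $\ell$.

The power of $n$ in \eqref{e.irrry} reflects the inequalities of Littlewood \cite{Littlewood} and of Bohnenblust and Hille \cite{BH}. Their version on the hypercube, studied in \cite{Blei,DMP}, is also a tool in learning theory \cite{EI}. Pellegrino and Teixeira \cite{PT} recently showed that the Bohnenblust--Hille constants on the polydisc grow polynomially with the degree. Ivanisvili \cite{Ivanisvili} adapted their method to the hypercube, and Slote, Tseng and Volberg \cite{STV} obtained the exponent $2.943$ there. The estimates of \cite{Ivanisvili} treat each level with its own exponent, so they already allow one to replace $d^\ell$ in \eqref{e.irrry} by a power of $d$ that does not depend on $\ell$. To our knowledge, the correct power was not known at any level $\ell\ge2$. We show that it is $1$.

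The two most direct approaches cannot give this answer. The first is to isolate the homogeneous part of degree $\ell$ and to use its supremum norm. This norm can be of order $d^\ell$ \cite{IRRRY}. The second, at level two, is to follow Littlewood and sum the Euclidean norms of the rows of the coefficient matrix. This sum can be of order $d^{3/2}$ (see Proposition~\ref{p.mixed}). Our argument instead bounds the second level by the first level plus a small multiple of the higher levels, and the higher levels by the second.

To state the results, let $V$ be a finite set, and expand $f:\cube^V\to\R$ as $f(x)=\sum_{A\subset V}\hat f(A)x^A$, where $x^A:=\prod_{i\in A}x_i$. The degree of $f$ is the largest $|A|$ with $\hat f(A)\ne0$. For each integer $\ell\ge1$, we set $q_\ell:=\frac{2\ell}{\ell+1}$ and
\begin{equation*}
L_\ell(f):=\sum_{|A|=\ell}|\hat f(A)|,\qquad
S_\ell(f):=\Big(\sum_{|A|=\ell}|\hat f(A)|^{q_\ell}\Big)^{1/q_\ell}.
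\end{equation*}
A \emph{restriction} of $f$ is a function obtained by fixing some of its variables, possibly none, to values in $\cube$. We write
\begin{equation*}
\Lambda(f):=\max\{L_1(g)\ :\ g\text{ is a restriction of }f\}.
\end{equation*}
We begin with the first level, where the bound is classical.

\begin{proposition}[first level]
\label{p.first}
If $f:\cube^n\to[-1,1]$ has degree at most $d$, then $\Lambda(f)\le d$.
\end{proposition}

Our main result shows that the dependence on $d$ stays linear at all levels. Denote by $\mathcal L_\ell(n,d)$ the maximum of $L_\ell(f)$ over all $f:\cube^n\to[-1,1]$ of degree at most $d$.

\begin{theorem}[bounded functions of low degree]
\label{t.growth}
There is an absolute constant $C<+\infty$ such that, for all integers $n,d$ and $1\le\ell\le\min(n,d)$,
\begin{equation*}
\frac{1}{48\,\ell}\,\min\Big(1,\frac{d}{\sqrt n}\Big)\binom n\ell^{\frac12}
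\le \mathcal L_\ell(n,d)\le
C\ell^{16}\,\min\Big(1,\frac{d}{\sqrt n}\Big)\binom n\ell^{\frac12}.
\end{equation*}
\end{theorem}

\begin{remark}
For fixed $\ell$, the order of $\mathcal L_\ell(n,d)$ is therefore $\min(d,\sqrt n)\,n^{(\ell-1)/2}$. We do not determine the correct power of $\ell$, and we have not tried to optimize the exponent $16$. When $\ell$ is comparable to $d$, our upper bound does not improve on \cite{STV}.
\end{remark}

The upper bound uses the assumptions on $f$ only through Proposition~\ref{p.first}. It follows from the next inequality, in which neither the degree nor the number of variables appears.

\begin{theorem}[the first level controls all levels]
\label{t.restrictions}
There is an absolute constant $C<+\infty$ such that, for every $n,k\ge1$ and every $f:\cube^n\to\R$,
\begin{equation*}
\Big(\sum_{\ell=1}^k S_\ell(f)^2\Big)^{\frac12}\le C k^{\frac{31}{2}}\,\Lambda(f).
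\end{equation*}
\end{theorem}

Indeed, for $\ell\le n$, H\"older's inequality and the bound $\binom n\ell\ge(n/\ell)^\ell$ give
\begin{equation}
\label{e.holder}
L_\ell(f)\le\binom n\ell^{\frac12-\frac1{2\ell}}S_\ell(f)\le C\ell^{16}\,\frac{\Lambda(f)}{\sqrt n}\binom n\ell^{\frac12}.
\end{equation}
If $|f|\le1$, then Parseval's identity also gives $L_\ell(f)\le\binom n\ell^{1/2}$. Together with Proposition~\ref{p.first}, these two estimates yield the upper bound in Theorem~\ref{t.growth}.

\begin{remark}
For $|f|\le1$ of degree at most $d$, we obtain $S_\ell(f)\le C\ell^{31/2}d$ for every $n$. The factor $d$ is needed here as well: for $\ell\le d$ and $n=d^2$, the lower bound in Theorem~\ref{t.growth} and the first inequality in \eqref{e.holder} provide such a function with $S_\ell(f)\ge d/(48\,\ell^{3/2})$.
\end{remark}

\begin{remark}
Theorem~\ref{t.restrictions} and \eqref{e.holder} apply to every class of functions that is closed under restrictions and for which a first-level bound is known. Such bounds are closely tied to the coin problem \cite{Agrawal,CHLT}. Theorem~\ref{t.growth} shows that, at each fixed level, \eqref{e.holder} is the best general estimate that can be deduced from them.
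\end{remark}

Our last result shows that the extremal order is reached by quantum algorithms. We use the standard query model, in which one query can apply the map $|i\rangle\mapsto x_i|i\rangle$ conditionally on a control qubit. Denote by $\mathcal L^{\mathrm Q}_\ell(n,T)$ the supremum of $L_\ell(p)$ over the acceptance probabilities $p:\cube^n\to[0,1]$ of algorithms making at most $T$ queries.

\begin{theorem}[quantum query algorithms]
\label{t.quantum}
For every $\ell\ge1$, there are constants $0<c_\ell\le C_\ell<+\infty$ such that, for all $n,T\ge\ell$,
\begin{equation*}
c_\ell\min(T,\sqrt n)\,n^{\frac{\ell-1}2}\le \mathcal L^{\mathrm Q}_\ell(n,T)\le C_\ell\min(T,\sqrt n)\,n^{\frac{\ell-1}2}.
\end{equation*}
\end{theorem}

By \cite{BBCMW}, the upper bound is the case $d=2T$ of Theorem~\ref{t.growth}.

Section~\ref{s.first} recalls the proof of Proposition~\ref{p.first}. In Section~\ref{s.higher}, we bound all higher levels by the second one, using the random colorings and square functions of \cite{PT,Ivanisvili}. Section~\ref{s.second} contains the main new step, which is the estimate of the second level, and completes the proof of Theorem~\ref{t.restrictions}. The lower bounds in Theorems~\ref{t.growth} and \ref{t.quantum} are proved in Section~\ref{s.lower}.

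\section{The first level}
\label{s.first}

We recall the standard argument for Proposition~\ref{p.first}. It relies on Bernstein's inequality: a real polynomial $P$ of degree at most $d$ with $|P|\le1$ on $[-1,1]$ satisfies $|P'(0)|\le d$ (see \cite[Chapter~5]{BE}).

\begin{proof}[Proof of Proposition~\ref{p.first}]
A restriction $g$ of $f$ has degree at most $d$ and is bounded by $1$. Its multilinear extension is bounded by $1$ on the solid cube, since each of its values there is an average of values of $g$. Choose signs $\varepsilon_i$ with $\varepsilon_i\hat g(\{i\})=|\hat g(\{i\})|$. The polynomial $P(t):=g(t\varepsilon)$ satisfies $P'(0)=L_1(g)$, so $L_1(g)\le d$.
\end{proof}

\section{From the second level to the higher levels}
\label{s.higher}

Here and in the next section, we fix a function $f:\cube^n\to\R$. For $\ell\ge1$ and $k\ge2$, we define
\begin{equation*}
M_\ell:=\max_g S_\ell(g),\qquad Q_k:=\max_g\sum_{\ell=2}^kS_\ell(g)^2,
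\end{equation*}
where $g$ ranges over the restrictions of $f$. These numbers are finite, and $M_1=\Lambda(f)$. This section is devoted to the following estimate.

\begin{proposition}[higher levels]
\label{p.higher}
For every $k\ge2$, we have $Q_k\le26\,k^{31}M_2^2$. In particular, $M_k\le6\,k^{16}M_2$.
\end{proposition}

If $g:\cube^V\to\R$ and $V=I\sqcup J$, then for $x\in\cube^J$ we denote by $g_x:\cube^I\to\R$ the restriction in which the variables in $J$ are set to $x$. For every $A\subset I$, we have
\begin{equation}
\label{e.restricted}
\hat{g_x}(A)=\sum_{B\subset J}\hat g(A\cup B)\,x^B.
\end{equation}
We write $\E_x$ for the uniform average over $x$. The hypercontractive inequality (see \cite[Chapter~9]{ODonnell}) states that for $1\le q\le2$ and $u:\cube^J\to\R$,
\begin{equation}
\label{e.hyper}
\sum_{B\subset J}(q-1)^{|B|}\,\hat u(B)^2\le\big(\E_x|u(x)|^q\big)^{2/q}.
\end{equation}
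We use it to estimate the mixed norms
\begin{equation*}
X_{r,s}(g;I):=\bigg(\sum_{A\subset I,\,|A|=r}\Big(\sum_{B\subset J,\,|B|=s}\hat g(A\cup B)^2\Big)^{q_r/2}\bigg)^{1/q_r}.
\end{equation*}

\begin{lemma}
\label{l.rows}
For every $r\ge2$, we have
\begin{equation*}
\sum_{s\ge0}\Big(\frac{r-1}{r+1}\Big)^sX_{r,s}(g;I)^2\le\E_x\big[S_r(g_x)^2\big].
\end{equation*}
\end{lemma}

\begin{proof}
Write $q:=q_r$, so that $q-1=\frac{r-1}{r+1}$. For $A\subset I$ with $|A|=r$, set
\begin{equation*}
w_{A,s}:=(q-1)^s\sum_{B\subset J,\,|B|=s}\hat g(A\cup B)^2.
\end{equation*}
Since $q/2\le1$, the reverse Minkowski inequality gives
\begin{equation*}
\sum_s\Big(\sum_Aw_{A,s}^{q/2}\Big)^{2/q}\le\bigg(\sum_A\Big(\sum_sw_{A,s}\Big)^{q/2}\bigg)^{2/q}.
\end{equation*}
The left side is the quantity to be bounded. By \eqref{e.restricted} and \eqref{e.hyper}, the right side is at most
\begin{equation*}
\Big(\sum_A\E_x|\hat{g_x}(A)|^q\Big)^{2/q}=\big(\E_x[S_r(g_x)^q]\big)^{2/q}\le\E_x\big[S_r(g_x)^2\big].\qedhere
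\end{equation*}
\end{proof}

For $r=1$, all the weights with $s\ge1$ vanish. This is why the method of this section cannot start from the first level.

We also need two forms of Blei's mixed-norm inequality \cite{Blei}; see also \cite[Theorem~2.1]{BPS} and \cite{PT}. We write $\|a\|_p$ for the $\ell^p$ norm of the entries of a finite array $a$.

\begin{lemma}
\label{l.blei}
For every finite matrix $a=(a_{ij})$ and all integers $r,s\ge1$,
\begin{equation}
\label{e.blei2}
\|a\|_{q_{r+s}}\le\max\bigg\{\Big(\sum_i\Big(\sum_ja_{ij}^2\Big)^{\frac{q_r}2}\Big)^{\frac1{q_r}},\ \Big(\sum_j\Big(\sum_ia_{ij}^2\Big)^{\frac{q_s}2}\Big)^{\frac1{q_s}}\bigg\}.
\end{equation}
For every finite array $a=(a_{i_1i_2i_3})$,
\begin{equation}
\label{e.blei3}
\|a\|_{3/2}\le\max_{c\in\{1,2,3\}}\Big(\sum_{(i_e)_{e\ne c}}\Big(\sum_{i_c}a_{i_1i_2i_3}^2\Big)^{\frac23}\Big)^{\frac34}.
\end{equation}
\end{lemma}

\begin{proof}
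Denote by $\|a\|_{(p_1,p_2,\ldots)}$ the iterated norm with exponent $p_1$ on the first and outermost index, $p_2$ on the second, and so on. Since $\frac1{q_\ell}=\frac12+\frac1{2\ell}$, H\"older's inequality applied in each index gives, in the two respective cases,
\begin{align*}
\|a\|_{q_{r+s}}&\le\|a\|_{(q_r,2)}^{\frac r{r+s}}\,\|a\|_{(2,q_s)}^{\frac s{r+s}},\\
\|a\|_{3/2}&\le\Big(\|a\|_{(2,\frac43,\frac43)}\,\|a\|_{(\frac43,2,\frac43)}\,\|a\|_{(\frac43,\frac43,2)}\Big)^{\frac13}.
\end{align*}
By Minkowski's inequality, each factor can only increase when the index carrying the exponent $2$ is moved to the innermost position. We then bound each geometric mean by its largest term.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.higher}]
Let $g:\cube^V\to\R$ be a restriction of $f$. Every restriction of $g$ is again a restriction of $f$.

\medskip
\noindent\emph{Step 1.} We first show that $M_3\le5M_2$. Assign each element of $V$ independently and uniformly to one of three sets $V_1,V_2,V_3$, and let $a_{i_1i_2i_3}:=\hat g(\{i_1,i_2,i_3\})$ for $(i_1,i_2,i_3)\in V_1\times V_2\times V_3$. By \eqref{e.blei3} and Lemma~\ref{l.rows},
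\begin{equation*}
\|a\|_{3/2}\le\max_cX_{2,1}(g;V\setminus V_c)\le\sqrt3\,M_2.
\end{equation*}
A given triple meets all three sets with probability $\frac29$, so $\E\|a\|_{3/2}^{3/2}=\frac29S_3(g)^{3/2}$. Hence $S_3(g)\le(9/2)^{2/3}\sqrt3\,M_2\le5M_2$, and
\begin{equation}
\label{e.base}
Q_2\le Q_3\le26\,M_2^2.
\end{equation}

\medskip
\noindent\emph{Step 2.} We next bound $S_\ell(g)$ by mixed norms when $\ell\ge4$. Let $I$ be a uniformly random subset of $V$, let $J:=V\setminus I$, and define
\begin{equation*}
G_\ell:=\big\{(r,s)\ :\ r+s=\ell,\ \min(r,s)\ge\max(2,\ell/4)\big\}.
\end{equation*}
For a given set $D$ of size $\ell$, the pair $(|D\cap I|,|D\cap J|)$ lies in $G_\ell$ with probability at least $\frac38$. Indeed, this probability is $1-2(\ell+1)2^{-\ell}$ for $4\le\ell\le7$, and it is at least $1-4/\ell$ for $\ell\ge8$ by Chebyshev's inequality.

Let $Z_{r,s}$ be the $\ell^{q_{r+s}}$ norm of the matrix $(\hat g(A\cup B))$ indexed by $A\subset I$ with $|A|=r$ and $B\subset J$ with $|B|=s$. We have just seen that
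\begin{equation*}
\frac38\,S_\ell(g)^{q_\ell}\le\E\sum_{(r,s)\in G_\ell}Z_{r,s}^{q_\ell}.
\end{equation*}
We raise this to the power $2/q_\ell=1+1/\ell$. Since $|G_\ell|\le\ell$, the inequalities of Jensen and H\"older yield
\begin{equation*}
S_\ell(g)^2\le\Big(\frac83\Big)^{1+\frac1\ell}\ell^{\frac1\ell}\ \E\sum_{(r,s)\in G_\ell}Z_{r,s}^2\le5\,\E\sum_{(r,s)\in G_\ell}Z_{r,s}^2.
\end{equation*}
By \eqref{e.blei2}, we have $Z_{r,s}^2\le X_{r,s}(g;I)^2+X_{s,r}(g;J)^2$. The set $G_\ell$ is symmetric, and $I$ and $J$ have the same law. Therefore
\begin{equation}
\label{e.split}
S_\ell(g)^2\le10\,\E\sum_{(r,s)\in G_\ell}X_{r,s}(g;I)^2.
\end{equation}

\medskip
\noindent\emph{Step 3.} We conclude by induction. Let $k\ge4$ and $k':=\lfloor3k/4\rfloor\ge3$. If $(r,s)\in G_\ell$ with $4\le\ell\le k$, then $2\le r\le k'$ and $s\le3r$. As $(\frac{r-1}{r+1})^r$ increases with $r$ and equals $\frac19$ at $r=2$, we have $(\frac{r-1}{r+1})^s\ge3^{-6}$ for these pairs. Summing \eqref{e.split} over $\ell$ and applying Lemma~\ref{l.rows}, we find that
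\begin{equation*}
\sum_{\ell=4}^kS_\ell(g)^2\le10\cdot3^6\ \E\,\E_x\sum_{r=2}^{k'}S_r(g_x)^2\le7290\,Q_{k'}.
\end{equation*}
Adding the levels $2$ and $3$ and maximizing over $g$ gives
\begin{equation*}
Q_k\le7291\,Q_{k'}\le(4/3)^{31}Q_{k'}.
\end{equation*}
With \eqref{e.base}, this proves that $Q_k\le26\,k^{31}M_2^2$ for all $k\ge2$.
\end{proof}

\section{The second level}
\label{s.second}

We now bound $M_2$ by a constant multiple of $M_1=\Lambda(f)$, and deduce Theorem~\ref{t.restrictions}. We test the first-level coefficients of restrictions against imaginary Riesz products. These test functions go back to Salem and Zygmund \cite{SZ}. Blei used them, together with an iteration that removes their higher-order terms, to prove Grothendieck's inequality (see \cite{Blei}). In our setting, the higher-order terms act on the higher levels of the function itself. The key observation is that they are bounded in exactly the norms dual to $S_4,S_6,\ldots$, so that Proposition~\ref{p.higher} applies to them.

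We first record a dual form of Littlewood's mixed-norm inequality.

\begin{lemma}
\label{l.splitting}
Every finite real matrix $b$ with $\|b\|_4\le1$ can be written as $b=b'+b''$, where $\|b'\|_4\le1$, $\|b''\|_4\le1$, and all rows of $b'$ and all columns of $b''$ have Euclidean norm at most $1$.
\end{lemma}

\begin{proof}
Let $\rho_i:=\sum_jb_{ij}^4$ and $\kappa_j:=\sum_ib_{ij}^4$. We place the entry $b_{ij}$ in $b'$ if $\kappa_j\ge\rho_i$, and in $b''$ otherwise. If $\rho_i=0$, then row $i$ vanishes. If $\rho_i>0$, then at most $1/\rho_i$ indices $j$ satisfy $\kappa_j\ge\rho_i$, because $\sum_j\kappa_j\le1$. The Cauchy--Schwarz inequality then gives $\sum_j(b'_{ij})^2\le\rho_i^{-1/2}\rho_i^{1/2}=1$. The columns of $b''$ are treated in the same way.
\end{proof}

\begin{lemma}[testing against Riesz products]
\label{l.riesz}
Let $g:\cube^{I\sqcup J}\to\R$ be a restriction of $f$. Let $b=(b_{ij})_{i\in I,j\in J}$ be a real matrix with $\|b\|_4\le1$ whose rows have Euclidean norm at most $1$. For every $t\in(0,1]$,
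\begin{equation*}
\sum_{i\in I}\sum_{j\in J}\hat g(\{i,j\})\,b_{ij}\le\frac{2M_1}{t}+\sum_{k\ge3}t^{k-1}M_{k+1}.
\end{equation*}
\end{lemma}

\begin{proof}
For $i\in I$ and $B\subset J$, write $b_i^B:=\prod_{j\in B}b_{ij}$. For $x\in\cube^J$, define
\begin{equation*}
\phi_i(x):=\operatorname{Im}\prod_{j\in J}\big(1+\sqrt{-1}\,t\,b_{ij}x_j\big)=\sum_{B\subset J,\ |B|\text{ odd}}(-1)^{\frac{|B|-1}2}\,t^{|B|}\,b_i^B\,x^B.
\end{equation*}
The assumption on the rows gives $|\phi_i(x)|\le\prod_j(1+t^2b_{ij}^2)^{1/2}\le e^{1/2}\le2$. Since $g_x$ is a restriction of $f$, we have for every $x$ that
\begin{equation*}
\sum_{i\in I}\hat{g_x}(\{i\})\,\phi_i(x)\le2L_1(g_x)\le2M_1.
\end{equation*}
Averaging over $x$ and using \eqref{e.restricted}, we obtain
\begin{equation}
\label{e.tested}
\sum_{k\text{ odd}}(-1)^{\frac{k-1}2}t^k\,\Gamma_k\le2M_1,\qquad
\Gamma_k:=\sum_{i\in I}\ \sum_{B\subset J,\,|B|=k}\hat g(\{i\}\cup B)\,b_i^B.
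\end{equation}
The quantity we wish to bound is $\Gamma_1$, so it is enough to show that $|\Gamma_k|\le M_{k+1}$ for $k\ge3$.

The exponent conjugate to $q_{k+1}$ is $p:=2+\frac2k$. Distinct pairs $(i,B)$ give distinct sets $\{i\}\cup B$ of size $k+1$. Hence
\begin{equation*}
|\Gamma_k|\le S_{k+1}(g)\Big(\sum_i\sum_{|B|=k}|b_i^B|^p\Big)^{\frac1p}\le M_{k+1}\bigg(\sum_i\Big(\sum_j|b_{ij}|^p\Big)^k\bigg)^{\frac1p}.
\end{equation*}
Since $p=2(1-\frac1k)+\frac4k$, another application of H\"older's inequality gives
\begin{equation*}
\Big(\sum_j|b_{ij}|^p\Big)^k\le\Big(\sum_jb_{ij}^2\Big)^{k-1}\sum_jb_{ij}^4\le\sum_jb_{ij}^4.
\end{equation*}
The sum of the right side over $i$ is at most $1$. Thus $|\Gamma_k|\le M_{k+1}$, and the lemma follows on dividing \eqref{e.tested} by $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.restrictions}]
Choose a restriction $g:\cube^V\to\R$ of $f$ with $S_2(g)=M_2$. A uniformly random partition of $V$ into two sets separates a given pair with probability $\frac12$. There is therefore a partition $V=I\sqcup J$ for which the matrix $a:=(\hat g(\{i,j\}))_{i\in I,j\in J}$ satisfies $\|a\|_{4/3}^{4/3}\ge\frac12M_2^{4/3}$. By duality, there is a real matrix $b$ with $\|b\|_4\le1$ such that
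\begin{equation*}
M_2\le2\|a\|_{4/3}=2\sum_{i,j}a_{ij}b_{ij}.
\end{equation*}
Write $b=b'+b''$ as in Lemma~\ref{l.splitting}. We apply Lemma~\ref{l.riesz} to $b'$, and also to the transpose of $b''$ with the roles of $I$ and $J$ exchanged. Using Proposition~\ref{p.higher}, we obtain for every $t\in(0,1)$ that
\begin{equation*}
M_2\le\frac{8M_1}t+4\sum_{k\ge3}t^{k-1}M_{k+1}\le\frac{8M_1}t+\Big(24\sum_{k\ge3}(k+1)^{16}\,t^{k-1}\Big)M_2.
\end{equation*}
The last series converges and tends to $0$ with $t$. We fix an absolute constant $t_0\in(0,1)$ for which the coefficient of $M_2$ on the right is at most $\frac12$. As $M_2$ is finite, we conclude that $M_2\le16M_1/t_0$. A second use of Proposition~\ref{p.higher} gives, for $k\ge2$,
\begin{equation*}
\sum_{\ell=1}^kS_\ell(f)^2\le M_1^2+Q_k\le\big(1+26\,(16/t_0)^2\big)\,k^{31}\Lambda(f)^2.
\end{equation*}
The case $k=1$ holds by the definition of $\Lambda(f)$.
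\end{proof}

The assumption $\|b\|_4\le1$ in Lemma~\ref{l.riesz} is what separates this argument from Littlewood's, which only keeps the information on the rows. The following example shows that this information alone is not sufficient. It uses the lower bound in Theorem~\ref{t.growth}, whose proof in Section~\ref{s.lower} is independent of it.

\begin{proposition}[the mixed norm is not linear in the degree]
\label{p.mixed}
For every $d\ge2$, there exist $n$ and $F:\cube^n\to[-1,1]$ of degree at most $d$ such that
\begin{equation*}
\sum_{i=1}^n\Big(\sum_{j\ne i}\hat F(\{i,j\})^2\Big)^{\frac12}\ge\frac{d^{3/2}}{250}.
\end{equation*}
\end{proposition}

\begin{proof}
Let $k:=\lfloor d/2\rfloor\ge d/3$. By Theorem~\ref{t.growth}, there is $g:\cube^{k^2}\to[-1,1]$ of degree at most $k$ with $L_1(g)\ge k/48$. Take variables $x\in\cube^k$, and a separate block $y^a\in\cube^{k^2}$ for each $a\in\cube^k$. Define
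\begin{equation*}
F(x,y):=\sum_{a\in\cube^k}g(y^a)\prod_{j=1}^k\frac{1+a_jx_j}2.
\end{equation*}
Then $F(x,y)=g(y^x)$, so $|F|\le1$, and $F$ has degree at most $2k$. The coefficient of $y_i^ax_j$ is $2^{-k}a_j\,\hat g(\{i\})$. The row indexed by $y_i^a$ thus has Euclidean norm at least $2^{-k}\sqrt k\,|\hat g(\{i\})|$. The sum of these norms over $a$ and $i$ is at least $k^{3/2}/48\ge d^{3/2}/250$.
\end{proof}

\section{Lower bounds}
\label{s.lower}

It remains to prove the lower bounds in Theorems~\ref{t.growth} and \ref{t.quantum}. In both cases, we start from a bounded homogeneous function whose typical values are small, and amplify it with a Chebyshev polynomial. For odd $r\ge1$ and $y\in[-1,1]$, let
\begin{equation*}
P_r(y):=\sin(r\arcsin y).
\end{equation*}
This is a polynomial of degree $r$, since $P_r(\cos\theta)=(-1)^{(r-1)/2}\cos(r\theta)$.

\begin{lemma}[amplification]
\label{l.amplify}
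Let $h:\cube^n\to[-1,1]$ have exactly $m\ge1$ nonzero Fourier coefficients, all at level $\ell$ and all of the same absolute value. Set $\sigma:=(\E_x[h^2])^{1/2}$, and assume that $\E_x[h^4]\le9\sigma^4$. For every real $R\ge1$, there is an odd integer $1\le r\le R$ such that
\begin{equation*}
L_\ell(P_r\circ h)\ge\frac{\sqrt m}{24}\,\min(1,R\sigma).
\end{equation*}
\end{lemma}

\begin{proof}
The nonzero coefficients of $h$ have absolute value $\sigma/\sqrt m$. If $\sigma>\frac16$, we take $r=1$, since $L_\ell(h)=\sigma\sqrt m$.

Otherwise, the number $R':=\min(R,\frac1{6\sigma})$ is at least $1$. Let $r$ be the largest odd integer not exceeding $R'$, so that $r\ge R'/3$. For $y\in[0,1]$, we have $y\le\arcsin y\le\frac\pi2y$. Using that $\sin u\ge u-u^3/6$ for $u\ge0$, and that $P_r$ is odd, we deduce that
\begin{equation*}
yP_r(y)\ge ry^2-r^3y^4\qquad\text{for all }y\in[-1,1].
\end{equation*}
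Plancherel's identity now gives
\begin{equation*}
\frac{\sigma}{\sqrt m}\,L_\ell(P_r\circ h)\ge\E_x[h\,P_r(h)]\ge r\sigma^2(1-9r^2\sigma^2)\ge\frac34\,r\sigma^2.
\end{equation*}
Hence $L_\ell(P_r\circ h)\ge\frac14R'\sigma\sqrt m$, which implies the claim.
\end{proof}

For Theorem~\ref{t.growth}, we use random signs, as in the Kahane--Salem--Zygmund inequality \cite{Kahane}.

\begin{proof}[Proof of the lower bound in Theorem~\ref{t.growth}]
Let $m:=\binom n\ell$, and let $H(x):=\sum_{|A|=\ell}\varepsilon_Ax^A$, where the $\varepsilon_A$ are independent uniform signs. By Hoeffding's inequality and a union bound, the event $\max_x|H(x)|>2\sqrt{nm}$ has probability at most $2^{n+1}e^{-2n}\le4e^{-2}$. For each $x$, the fourth moment of $H(x)$ is at most $3m^2$. By Markov's inequality, the event $\E_x[H^4]>9m^2$ has probability at most $\frac13$.

Since $4e^{-2}+\frac13<1$, we can fix signs for which neither event occurs. The function $h:=H/(2\sqrt{nm})$ then satisfies the assumptions of Lemma~\ref{l.amplify} with $\sigma=1/(2\sqrt n)$. We apply that lemma with $R=d/\ell$. The resulting function $P_r\circ h$ is bounded by $1$, has degree at most $r\ell\le d$, and satisfies
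\begin{equation*}
L_\ell(P_r\circ h)\ge\frac{\sqrt m}{24}\min\Big(1,\frac d{2\ell\sqrt n}\Big)\ge\frac{\sqrt m}{48\,\ell}\min\Big(1,\frac d{\sqrt n}\Big).\qedhere
\end{equation*}
\end{proof}

For Theorem~\ref{t.quantum}, we replace the random function by the $\ell$-fold Forrelation function of Aaronson and Ambainis \cite{AA}, and we implement $P_r$ by amplitude amplification \cite{BHMT}.

\begin{proof}[Proof of the lower bound in Theorem~\ref{t.quantum}]
Let $N$ be the largest power of two with $\ell N\le n$, so that $N\ge n/(2\ell)$. Choose $\ell$ disjoint blocks of $N$ variables, and let $D_1,\ldots,D_\ell$ be the diagonal matrices whose entries are the variables of these blocks. Let $W$ be the orthogonal Walsh--Hadamard matrix of size $N$, and set
\begin{equation*}
u:=N^{-1/2}(1,\ldots,1),\qquad U:=D_1WD_2W\cdots WD_\ell,\qquad h(x):=\langle u,Uu\rangle.
\end{equation*}
Since $U$ is orthogonal, we have $|h|\le1$. The function $h$ has $N^\ell$ nonzero coefficients, all at level $\ell$ and of absolute value $N^{-(\ell+1)/2}$. Once the last $\ell-1$ blocks are fixed, $h$ is a linear form in the first block whose coefficient vector has Euclidean norm $N^{-1/2}$. Hence $\E_x[h^2]=N^{-1}$ and $\E_x[h^4]\le3N^{-2}$. Let $r$ be given by Lemma~\ref{l.amplify} with $R=T/\ell$.

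Let $w:=U^{\mathsf T}u$, and write $h(x)=\langle w,u\rangle=\cos\theta$. Consider the reflections
\begin{equation*}
F_u:=2uu^{\mathsf T}-\mathrm{Id},\qquad F_w:=2ww^{\mathsf T}-\mathrm{Id}=U^{\mathsf T}F_uU.
\end{equation*}
If $w\ne\pm u$, then in the plane spanned by $u$ and $w$, the product $F_uF_w$ is the rotation by $2\theta$ in the direction from $w$ to $u$. Therefore
\begin{equation*}
\big\langle u,\ U(F_uF_w)^{\frac{r-1}2}u\big\rangle=\cos(r\theta)=(-1)^{\frac{r-1}2}P_r(h(x)),
\end{equation*}
and this identity is immediate if $w=\pm u$. The matrix $U(F_uF_w)^{(r-1)/2}$ contains $r$ factors $U$ or $U^{\mathsf T}$, so it can be applied conditionally on a control qubit using $r\ell\le T$ queries. We apply it in this way to the state $u$, with the control qubit in the state $|+\rangle$. We then measure the control qubit in the basis $|+\rangle,|-\rangle$, and accept on the outcome $|+\rangle$. The acceptance probability is $p=\frac12\big(1+(-1)^{(r-1)/2}P_r\circ h\big)$. It follows that
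\begin{equation*}
L_\ell(p)\ge\frac{N^{\ell/2}}{48}\min\Big(1,\frac T{\ell\sqrt N}\Big)\ge\frac{(2\ell)^{-\ell/2}}{48\,\ell}\,\min(T,\sqrt n)\,n^{\frac{\ell-1}2}.\qedhere
\end{equation*}
\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{AA}
S.~Aaronson and A.~Ambainis.
Forrelation: a problem that optimally separates quantum from classical computing.
\emph{SIAM J. Comput.} 47, 2018.

\bibitem{Agrawal}
R.~Agrawal.
Coin theorems and the Fourier expansion.
\emph{Chicago J. Theoret. Comput. Sci.}, 2020.

\bibitem{BS}
N.~Bansal and M.~Sinha.
$k$-Forrelation optimally separates quantum and classical query complexity.
In \emph{Proceedings of STOC}, 2021.

\bibitem{BPS}
F.~Bayart, D.~Pellegrino, and J.~B. Seoane-Sep\'ulveda.
The Bohr radius of the $n$-dimensional polydisk is equivalent to $\sqrt{(\log n)/n}$.
\emph{Adv. Math.} 264, 2014.

\bibitem{BBCMW}
R.~Beals, H.~Buhrman, R.~Cleve, M.~Mosca, and R.~de~Wolf.
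Quantum lower bounds by polynomials.
\emph{J. ACM} 48, 2001.

\bibitem{Blei}
R.~Blei.
\emph{Analysis in integer and fractional dimensions}.
Cambridge University Press, 2001.

\bibitem{BH}
H.~F. Bohnenblust and E.~Hille.
On the absolute convergence of Dirichlet series.
\emph{Ann. of Math.} 32, 1931.

\bibitem{BE}
P.~Borwein and T.~Erd\'elyi.
\emph{Polynomials and polynomial inequalities}.
Springer, 1995.

\bibitem{BHMT}
G.~Brassard, P.~H{\o}yer, M.~Mosca, and A.~Tapp.
Quantum amplitude amplification and estimation.
\emph{Contemp. Math.} 305, 2002.

\bibitem{CHHL}
E.~Chattopadhyay, P.~Hatami, K.~Hosseini, and S.~Lovett.
Pseudorandom generators from polarizing random walks.
\emph{Theory Comput.} 15, 2019.

\bibitem{CHLT}
E.~Chattopadhyay, P.~Hatami, S.~Lovett, and A.~Tal.
Pseudorandom generators from the second Fourier level and applications to AC0 with parity gates.
In \emph{Proceedings of ITCS}, 2019.

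\bibitem{DMP}
A.~Defant, M.~Masty{\l}o, and A.~P\'erez.
On the Fourier spectrum of functions on Boolean cubes.
\emph{Math. Ann.} 374, 2019.

\bibitem{EI}
A.~Eskenazis and P.~Ivanisvili.
Learning low-degree functions from a logarithmic number of random queries.
In \emph{Proceedings of STOC}, 2022.

\bibitem{GSTW}
U.~Girish, M.~Sinha, A.~Tal, and K.~Wu.
The power of adaptivity in quantum query algorithms.
In \emph{Proceedings of STOC}, 2024.

\bibitem{Ivanisvili}
P.~Ivanisvili.
Polynomial growth of Bohnenblust--Hille constants on the Hamming cube.
Preprint, arXiv:2609.12427, 2026.

\bibitem{IRRRY}
S.~Iyer, A.~Rao, V.~Reis, T.~Rothvoss, and A.~Yehudayoff.
Tight bounds on the Fourier growth of bounded functions on the hypercube.
Preprint, arXiv:2107.06309, 2021.

\bibitem{Kahane}
J.-P. Kahane.
\emph{Some random series of functions}.
Second edition, Cambridge University Press, 1985.

\bibitem{Littlewood}
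J.~E. Littlewood.
On bounded bilinear forms in an infinite number of variables.
\emph{Quart. J. Math.} 1, 1930.

\bibitem{ODonnell}
R.~O'Donnell.
\emph{Analysis of Boolean functions}.
Cambridge University Press, 2014.

\bibitem{PT}
D.~M. Pellegrino and E.~V. Teixeira.
Polynomial growth of complex polynomial Bohnenblust--Hille constants.
Preprint, arXiv:2608.16584, 2026.

\bibitem{RT}
R.~Raz and A.~Tal.
Oracle separation of BQP and PH.
\emph{J. ACM} 69, 2022.

\bibitem{SZ}
R.~Salem and A.~Zygmund.
On lacunary trigonometric series.
\emph{Proc. Nat. Acad. Sci. U.S.A.} 33, 1947.

\bibitem{SSW}
A.~A. Sherstov, A.~A. Storozhenko, and P.~Wu.
An optimal separation of randomized and quantum query complexity.
In \emph{Proceedings of STOC}, 2021.

\bibitem{STV}
J.~Slote, C.-K. Tseng, and A.~Volberg.
An $m^{2.943}$ Bohnenblust--Hille bound on the Boolean cube.
Preprint, arXiv:2609.21144, 2026.

\end{thebibliography}

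\end{document}
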